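# Ising Model on a Fibonacci Lattice with Magnetic Field: Shortest Recurrence and Differential Transcendence of the Free Energy

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Ising chain whose two couplings follow the Fibonacci sequence, in a uniform magnetic field. The normalized partition functions of three consecutive generations obey an algebraic relation. We prove that two generations obey none, even if derivatives of any order are allowed. We then show that the free energy satisfies no algebraic differential equation in the field, at any temperature, unless the couplings are equal or one of them vanishes. The same holds in the temperature at any nonzero field. The couplings may have either sign. Thus the chain has an exact and rapidly convergent series solution, but no closed form in elementary, elliptic, hypergeometric or Painlevé functions.

**Introduction**

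Bhattacharya and Paul [1] sought an analytical evaluation of the partition function of the Fibonacci Ising chain in a field. They obtained a recurrence linking seven generations, and an expansion in uniform chains whose general coefficients they left undetermined. The model had earlier been treated by decimation [2,3]. Shorter recurrences follow from the trace map and its invariant [4] and from antitrace maps [5]. For ferromagnetic couplings, Yessen [6] proved that the free energy is analytic in the temperature and gave a recursive algorithm for it. The Cantor structure of the Lee–Yang zeros was observed in [7] and established in [6,8].

A Cantor set of singularities rules out linear differential equations with polynomial coefficients. It does not rule out nonlinear ones, as the automorphic functions of Schottky groups show. To our knowledge it has not been decided whether this chain can be solved in closed form. The analogous question for the three dimensional Ising model is studied in [9].

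A function $y(s)$ is *differentially algebraic* if $Q(s,y,y',\dots,y^{(k)})=0$ for some nonzero polynomial $Q$. This class contains the elementary, elliptic, hypergeometric and Painlevé functions, and is closed under algebraic operations, composition and integration. We prove that the free energy belongs to it only in the obvious cases (Theorem 2). The main step is to show that no recurrence on two generations exists (Theorem 1).

The first two sections rework known recurrences into the form we need. The coordinates built there are of Böttcher type, as in Cantat's study of trace maps near infinity [10]. The auxiliary polynomial in the last step comes from Mahler's method in transcendence theory, and one independence argument is Kubota's [11,12]. Related results concern Hecke–Mahler series [13] and Böttcher functions of one variable [14]. All the steps are proved below.

**Ising model on the Fibonacci chain**

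The generations are the words $w_0=S$, $w_1=L$, $w_{n+1}=w_nw_{n-1}$. With $\tau=(1+\sqrt5)/2$ and $\bar\tau=-1/\tau$, their lengths are $N_n=(\tau^{n+1}-\bar\tau^{n+1})/\sqrt5$. The Hamiltonian is
$$\mathcal H=-\sum_i\epsilon_iS_iS_{i+1}-H\sum_iS_i ,$$
with $\epsilon_i=\epsilon$ on long bonds and $\epsilon_i=\bar\epsilon$ on short ones. Put $K=\beta\epsilon$, $\bar K=\beta\bar\epsilon$, $h=\beta H$ and $K_*=\max(|K|,|\bar K|)$, and assume $K\bar K\ne0$. The transfer matrix of a long bond is
$$P=\begin{pmatrix}e^{K+h}&e^{-K}\\ e^{-K}&e^{K-h}\end{pmatrix}.$$
Replacing $K$ by $\bar K$ gives $\bar P$, and replacing it by $0$ gives a matrix $\Pi$ of rank one. Define
$$P_0=\bar P,\quad P_1=P,\quad P_{n+1}=P_nP_{n-1},\qquad Z_n=\operatorname{Tr}P_n,\quad D_n=\operatorname{Det}P_n .$$
Then $Z_n$ is the partition function of the ring $w_n$, and $Z^o_n=\operatorname{Tr}P_n\Pi$ is that of the open chain. Their logarithms differ by a bounded amount, so both give the same free energy $-\psi/\beta$, where $\psi=\lim N_n^{-1}\log Z_n$.

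The Cayley–Hamilton theorem applied to $P_{n+1}=P_{n-1}P_{n-2}P_{n-1}$ gives $P_{n+1}=Z_nP_{n-1}+D_{n-1}(P_{n-2}-Z_{n-2})$. Hence, as in [5], four generations suffice for the open chain:
$$Z^o_{n+1}=Z_nZ^o_{n-1}+D_{n-1}\,(Z^o_{n-2}-2Z_{n-2}\cosh h).\tag{1}$$

For the ring three suffice. The commutators satisfy $[P_{n+1},P_n]=-P_n[P_n,P_{n-1}]$, so $I=-\operatorname{Det}[P_n,P_{n-1}]/D_{n+1}$ does not depend on $n$. At $n=1$ we find
$$I=-\frac{4\sinh^2h\,\sinh^2(K-\bar K)}{\sinh2K\,\sinh2\bar K}.\tag{2}$$
Expressing the determinant through traces gives the invariant of the trace map [4]:
$$Z_{n+1}^2-Z_{n+1}Z_nZ_{n-1}+D_{n-1}Z_n^2+D_nZ_{n-1}^2=(4+I)D_{n+1}.\tag{3}$$
In terms of the normalized quantities $\xi_n=D_n/Z_n^2$ this implies
$$\big(\xi_{n+1}^{-1}+\xi_n^{-1}+\xi_{n-1}^{-1}-4-I\big)^2=(\xi_{n+1}\xi_n\xi_{n-1})^{-1}.\tag{4}$$

**Exact series for the free energy**

Let $\Lambda_n>0$ be the larger eigenvalue of $P_n$ and $\kappa_n\Lambda_n$ the other. Then $Z_n=\Lambda_n(1+\kappa_n)$ and $\xi_n=\kappa_n/(1+\kappa_n)^2$. Put $m_n=\Lambda_{n+1}/(\Lambda_n\Lambda_{n-1})$. With $(p,q,m)=(\kappa_n,\kappa_{n-1},m_n)$, eqn. (3) factorizes:
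$$(m-1)(m-p)(m-q)(m-pq)=I\,pq\,m^2,\qquad \kappa_{n+1}=pq/m^2 .\tag{5}$$

When $p,q,Ipq$ are small, the quartic has exactly one root $m(p,q)$ near $1$, holomorphic in these three quantities. Its logarithm is
$$\ell=IR+O(I^2),\qquad R=\frac{pq}{(1-p)(1-q)(1-pq)}=\sum_{a,b\ge1}\min(a,b)\,p^aq^b .\tag{6}$$
Let $\Phi(p,q)=(pq/m(p,q)^2,\,p)$. In the four variables $(p,q,Ip,Iq)$ this map is holomorphic near the origin and fixes it, and its second iterate has no linear part. Its iterates therefore tend to zero doubly exponentially. So for $\omega\in\{\tau,\bar\tau\}$ the series
$$G_\omega=\sum_{j\ge0}\omega^{-j-1}\,\ell\circ\Phi^j\tag{7}$$
is holomorphic in the four variables near the origin. It vanishes there and satisfies $\omega G_\omega=\ell+G_\omega\circ\Phi$.

Two estimates identify the physical root. First, $P$ acts on the logarithm of the ratio of the components of a positive vector by a map with derivative at most $\tanh|K|$ in modulus. The derivative of the composed map at its fixed point is $\kappa_n$. Hence
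$$|\kappa_n|\le(\tanh K_*)^{N_n}.\tag{8}$$
Second, cutting two bonds of the ring $w_{n+1}$ gives the same system as cutting one bond in each of the rings $w_n$ and $w_{n-1}$. Hence $Z_{n+1}\ge e^{-4K_*}Z_nZ_{n-1}$.

Call $n$ *admissible* if
$$(1+|I|)\,e^{4K_*}\max(|\kappa_n|,|\kappa_{n-1}|)<c_0,$$
where $c_0$ is a sufficiently small absolute constant. By (8), all large $n$ are admissible. For admissible $n$ the second estimate gives $m_n\ge e^{-4K_*}/3$, so $p/m$, $q/m$ and $Ip/m$ are $O(c_0)$. Dividing the quartic by $m^3$ shows that $m_n$ is near $1$. Thus $(\kappa_{n+1},\kappa_n)=\Phi(\kappa_n,\kappa_{n-1})$, and $n+1$ is admissible too.

Since $\omega^2=\omega+1$, the quantity
$$g_\omega=\omega^{-n}\big[\log\Lambda_n+\omega^{-1}\log\Lambda_{n-1}+G_\omega(\kappa_n,\kappa_{n-1})\big]\tag{9}$$
is the same for all admissible $n$. Solving these two equations for $\log\Lambda_n$ and using (8), we get for some $c>0$
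$$\log Z_n=N_n\psi+\bar\tau^{\,n+1}A+O(e^{-cN_n}),\qquad \psi=g_\tau,\quad A=\frac{g_\tau-g_{\bar\tau}}{\sqrt5}.\tag{10}$$
So $A$ is the amplitude of the leading finite size correction. The free energy is given by the doubly exponentially convergent series
$$\psi=\tau^{-1}\log\Lambda_1+\tau^{-2}\log\Lambda_0+\sum_{n\ge1}\tau^{-n-1}\log m_n .\tag{11}$$

**Algebraic independence near the fixed point**

In this section $p,q,I$ are indeterminates. Let $\mathcal R\subset\mathbb C[I][[p,q]]$ be the ring of series whose $p^aq^b$ coefficient has degree at most $a+b$ in $I$. It contains $G_\omega$. Put
$$B_\omega=\log p+\omega^{-1}\log q-2G_\omega .$$
The matrix with rows $(p\partial_pB_\omega,\,q\partial_qB_\omega)$ has entries in $\mathcal R$, and its determinant has constant term $-\sqrt5$. So there are unique $\mathcal R$-linear combinations $E_\tau,E_{\bar\tau}$ of $p\partial_p$ and $q\partial_q$ with $E_\omega B_{\omega'}=\delta_{\omega\omega'}$. Write $E=E_\tau$. At $I=0$ it reduces to
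$$E_0=(\tau p\partial_p+q\partial_q)/\sqrt5 .$$
We shall show that repeated derivatives along $E$ are algebraically independent, by examining the first order in $I$.

Write $y^*(p,q)=y(pq,p)$. Then $E_0(y^*)=\tau(E_0y)^*$.

*(i) If a nonzero quotient $y$ of series in $\mathbb C[[p,q]]$ satisfies $y^*=\mu y$ with $\mu\in\mathbb C$, then $y$ is constant and $\mu=1$.*

Give $p^aq^b$ the weight $\tau a+b$. Distinct monomials have distinct weights, and $*$ multiplies weights by $\tau$. So the lowest term of $y$ has weight zero and is a constant $c$. This forces $\mu=1$. The difference $y-c$ is then invariant and has no term of weight zero, so it vanishes.

By (6) and (7), $G_\omega=IU_\omega+O(I^2)$, where $\omega U_\omega=R+U_\omega^*$. By (i) this equation has only one power series solution. It is
$$U_\omega=\sum_{\substack{a,b\ge1\\ a<\tau b}}\frac a\omega\,p^aq^b+\sum_{\substack{a,b\ge1\\ a>\tau b}}b\,p^aq^b .\tag{12}$$
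To check this, compare coefficients of $p^aq^b$. In the ranges $a\le b$, $b<a<\tau b$ and $a>\tau b$ the equation reads, respectively, $a=a$, $a=b+(a-b)$ and $\omega b=b+b/\omega$.

Put $u_{j,\omega}=E_0^jU_\omega$ for $j\ge0$.

*(ii) No $u_{j,\omega}$ is a rational function.*

Up to a rational function, $u_{j,\omega}$ equals
$$V=\sum_{b\ge1,\ a>\tau b}\Big(b-\frac a\omega\Big)\Big(\frac{\tau a+b}{\sqrt5}\Big)^jp^aq^b ,$$
and all the displayed coefficients are nonzero. Let $W$ be a nonzero polynomial. Let $\nu$ be the exponent of $W$ that minimizes $\lambda(a,b)=a-\tau b$. Choose $\delta>0$ such that every other exponent of $W$ has $\lambda\ge\lambda(\nu)+\delta$.

Infinitely many exponents $\alpha$ of $V$ satisfy $0<\lambda(\alpha)<\delta$. For each of them, the coefficient of $WV$ at $\alpha+\nu$ is the single product $W_\nu V_\alpha\ne0$. Hence $WV$ is not a polynomial.

*(iii) The $u_{j,\omega}$ are algebraically independent over $\mathbb C(p,q)$.*

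We follow Kubota [11]. Label finitely many of them $u_1,u_2,\dots$. They satisfy $u_i^*=\mu_iu_i+b_i$ with rational $b_i$, and the multipliers $\mu_i=\omega\tau^{-j}$ are all different.

Suppose there is a relation $F(u)=0$, where $F=\sum c_\alpha T^\alpha$ has rational coefficients. Choose one whose leading monomial $T^\nu$ in the graded lexicographic order is least, and take $c_\nu=1$. Applying $*$ gives another relation with the same leading monomial. By minimality,
$$\sum_\alpha c_\alpha^*\prod_i(\mu_iT_i+b_i)^{\alpha_i}=\mu^\nu F .$$
For $|\alpha|=|\nu|$ this gives $\mu^\alpha c_\alpha^*=\mu^\nu c_\alpha$. By (i), $c_\alpha$ is constant, and it is zero unless $\mu^\alpha=\mu^\nu$.

Now take $i$ with $\nu_i>0$, and let $\alpha=\nu-e_i$. Since the multipliers differ, $c_{\alpha+e_l}=0$ for $l\ne i$. The coefficient of $T^\alpha$ therefore gives $c_\alpha^*+\nu_ib_i=\mu_ic_\alpha$. Thus $y=\nu_iu_i+c_\alpha$ satisfies $y^*=\mu_iy$. By (i) it is constant, which contradicts (ii).

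We now restore $I$. The series $I^{-1}E^jG_\omega$ reduces to $u_{j,\omega}$ at $I=0$. Any relation over $\mathbb C(I)$ can be scaled so that its coefficients are polynomials in $I$, not all vanishing at $0$. So by (iii), the $2k+2$ series $p$, $q$ and $E^jG_\omega$ ($1\le j\le k$) are algebraically independent over $\mathbb C(I)$.

Because $EB_\omega$ is constant, these series lie in the field generated over $\mathbb C(I)$ by $E^jp$ and $E^jq$ ($0\le j\le k$). Put $X=p/(1+p)^2$ and $Y=q/(1+q)^2$. By the chain rule, that field is algebraic over the one generated by $E^jX$ and $E^jY$ ($0\le j\le k$). We conclude:

**Lemma.** *The series $E^jX$, $E^jY$ ($j\ge0$) are algebraically independent over $\mathbb C(I)$.*

**Expansion at strong field and at low temperature**

We let a real variable $s$ run along one of two lines:

- the *field line* $h=s$, with $K\neq\bar K$ fixed and nonzero;
- the *temperature line* $(K,\bar K,h)=s(\epsilon,\bar\epsilon,H)$, with $\epsilon\ne\bar\epsilon$ and $\epsilon\bar\epsilon H\neq0$.

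By (2), $I$ is real analytic and nonconstant on each line. On the second, $I=O(s^2)$ at $s=0$, and (5) holds there by continuity. Admissibility is an open condition, so (9) shows that $g_\tau$ and $g_{\bar\tau}$ are real analytic for all real $s$. An algebraic differential equation valid on an interval is therefore valid on the whole line. On the temperature line we may thus replace $s$ by $-s$, and assume that at least one coupling is positive.

Let $\mathcal N$ be the field of formal series $\sum c_je^{-\gamma_js}$, with complex coefficients and with only finitely many of the real exponents $\gamma_j$ below any bound. The valuation $v(y)$ is the least exponent in $y$, and $v(y')\ge v(y)$. Let $\mathcal E\subset\mathcal N$ be the ring of finite sums and $\mathbb F$ its field of fractions. Then $Z_n,D_n\in\mathcal E$ and $I\in\mathbb F$.

The series that converge absolutely for large $s$ form a differential subfield of $\mathcal N$. It is closed under substitution of elements of positive valuation into convergent power series. Such a series is determined by its sum, and we identify the two.

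We claim that $x_n=v(\xi_n)$ tends to infinity. On the field line $x_n=2N_n$. On the temperature line
$$\frac{x_n}2=\max_{\{S_i\}}\Big(\sum\epsilon_iS_iS_{i+1}+H\sum S_i\Big)-\sum|\epsilon_i| .$$
For a word $w$, let $\eta(w)$ be the product of the signs of its couplings. Let $M(w)$ be the sum of the spins at the left ends of its bonds, when the first spin is $+1$ and every bond is satisfied. Then $M(ww')=M(w)+\eta(w)M(w')$.

The sequence $\eta(w_n)$ has period three, and $\eta(w_0)$ or $\eta(w_1)$ equals $1$. Also $N_n$ is odd for $n\equiv0,1\pmod 3$. Hence there is a residue class modulo $3$ on which $\eta(w_n)=1$ and $M(w_n)$ is odd. In that class choose $n_1>\dots>n_r\ge1$ such that all $M(w_{n_i})$ have the same sign. By induction on $r$, the word $w=w_{n_1}\cdots w_{n_r}$ is a prefix of $w_{n_1+1}$. It has $|M(w)|\ge r$.

For $n>n_1+1$, split the ring into the arc $w$ and the remaining arc. Satisfy the bonds inside each arc, and orient each arc so that $H\sum S_i\ge0$ on it. This gives $x_n/2\ge r|H|-4\max(|\epsilon|,|\bar\epsilon|)$. Since $r$ is arbitrary, the claim follows.

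For large $n$, therefore, $\kappa_n=\xi_n+O(\xi_n^2)$ is a convergent element of $\mathcal N$ with valuation $x_n$. The factor $(1+|I|)e^{4K_*}$ grows at most exponentially in $s$. So some $n_0$, and with it every $n\ge n_0$, is admissible for all large $s$. By (5), $x_{n+1}=x_n+x_{n-1}$ for $n\ge n_0$, and so
$$x_n\sim c\,\tau^n,\qquad c>0.\tag{13}$$

We have $\log|\kappa_n|=\log|D_n|-2\log\Lambda_n$ and $D_{n+1}=D_nD_{n-1}$. Thus (9) gives, for large $n$,
$$\frac{d}{ds}\Big[\log|\kappa_n|+\omega^{-1}\log|\kappa_{n-1}|-2G_\omega(\kappa_n,\kappa_{n-1})\Big]=\omega^n\theta_\omega ,\tag{14}$$
where
$$\theta_\omega=\omega^{-1}D_1'/D_1+\omega^{-2}D_0'/D_0-2g_\omega' .\tag{15}$$
By (14), $\theta_\omega$ is a convergent element of $\mathcal N$. The constant term of $\tau^n\theta_\tau$ is $-(x_n+x_{n-1}/\tau)$, so $\theta_\tau\ne0$.

**No recurrence relation on two generations**

We now encode all large generations of one parity in a single formal series.

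Since $I(s)$ is nonconstant, it is transcendental over $\mathbb C$, and $\mathcal R$ embeds in $\mathcal N[[p,q]]$. Put $\rho=\max(0,-v(I))$. Let $\mathcal T$ be the ring of series $\sum c_{ab}p^aq^b$ over $\mathcal N$ such that $v(c_{ab})\ge-C-\rho(a+b)$ for some $C$. It contains $\mathcal R$.

Let $t$ be an indeterminate, and put $t_\tau=t$ and $t_{\bar\tau}=(-1)^nt^{-1}$, the parity of $n$ being fixed. For large $n$, the substitution $(p,q,t)=(\kappa_n,\kappa_{n-1},\tau^n)$ converges in $\mathcal N$. It defines a ring homomorphism
$$\mathrm{ev}_n:\mathcal T[t,t^{-1}]\to\mathcal N$$
that sends $X,Y,t_\omega$ to $\xi_n,\xi_{n-1},\omega^n$.

*If $\Psi\ne0$, then $\mathrm{ev}_n\Psi\neq0$ for all large $n$.* Write $\Psi=\sum c_{ab}(t)p^aq^b$, and take the nonzero term with least $\tau a+b$. There is $\delta>0$ such that every other term has $\tau a'+b'\ge\tau a+b+\delta$.

The valuation of $c_{ab}(\tau^n)$ is constant for large $n$, because a nonzero Laurent polynomial has finitely many roots. By (13), the chosen term thus has valuation $x_{n-1}(\tau a+b+o(1))$. The others have valuation at least $-C+x_{n-1}(\tau a'+b')(1+o(1))$, uniformly in $a',b'$. They cannot cancel it.

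Let $\partial$ denote $d/ds$ acting on the coefficients, with $p,q,t$ held fixed. Define a derivation of $\mathcal T[t,t^{-1}]$ by
$$\mathcal D=\partial+\sum_\omega\big(t_\omega\theta_\omega+2\,\partial G_\omega\big)E_\omega .\tag{16}$$
By the chain rule,
$$(\mathrm{ev}_n\Psi)'=\mathrm{ev}_n(\partial\Psi)+\sum_\omega a_\omega\,\mathrm{ev}_n(E_\omega\Psi),$$
with $a_\omega\in\mathcal N$ independent of $\Psi$. Applying the same rule to $B_\omega$ and using (14) gives $a_\omega=\omega^n\theta_\omega+2\,\mathrm{ev}_n(\partial G_\omega)$. Hence $(\mathrm{ev}_n\Psi)'=\mathrm{ev}_n(\mathcal D\Psi)$. In particular,
$$\xi_n^{(j)}=\mathrm{ev}_n(\mathcal D^jX),\qquad \xi_{n-1}^{(j)}=\mathrm{ev}_n(\mathcal D^jY).\tag{17}$$
Also $N_n=\mathrm{ev}_n\tilde N$, where $\tilde N=(\tau t_\tau-\bar\tau t_{\bar\tau})/\sqrt5$.

Let $Q$ be a nonzero polynomial over $\mathbb F$ in $2k+3$ variables, and consider
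$$\Psi=Q(\tilde N;\,X,\dots,\mathcal D^kX;\,Y,\dots,\mathcal D^kY).$$
By (16), $\mathcal D^jX=t^j\theta_\tau^jE^jX$ plus lower powers of $t$, and likewise for $Y$. Give $\tilde N$ weight $1$ and the $j$th derivatives weight $j$. Let $Q_{\rm top}$ be the part of $Q$ of greatest weight. The corresponding power of $t$ in $\Psi$ has coefficient
$$Q_{\rm top}\big(\tau/\sqrt5;\ \theta_\tau^jE^jX;\ \theta_\tau^jE^jY\big).$$

Within $Q_{\rm top}$ the exponent of the first variable is determined by the other exponents, and $\theta_\tau\neq0$. So this coefficient is a nontrivial $\mathcal N$-linear combination of distinct monomials in $E^jX$, $E^jY$. These monomials are series over $\mathbb C(I)$, and by the Lemma they are linearly independent over $\mathbb C(I)$. They remain so over the larger field $\mathcal N$. Therefore $\Psi\ne0$. Treating both parities, we obtain:

**Theorem 1.** *On the field line or the temperature line, let $Q$ be a nonzero polynomial whose coefficients are ratios of finite sums of exponentials $ce^{\gamma s}$, $\gamma$ real. Then for all large $n$,*
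$$Q\big(N_n;\ \xi_n,\xi_n',\dots,\xi_n^{(k)};\ \xi_{n-1},\xi_{n-1}',\dots,\xi_{n-1}^{(k)}\big)\not\equiv0 .$$

Thus the three generations in (4) cannot be reduced to two, whatever derivatives are used. For the uniform chain, in contrast, $\xi_n^{-1}=4\cosh^2(N_n\gamma(s))$ for a function $\gamma$ independent of $n$, and a single generation obeys a first order equation of this kind.

**Differential transcendence of the free energy**

Suppose that $s$, $\psi$, $A$ and the derivatives of $\psi$ and $A$ satisfy a nontrivial polynomial relation. We shall construct a $Q$ that contradicts Theorem 1.

By (10), $g_\tau$ and $g_{\bar\tau}$ satisfy such a relation too. Choose one of least order $r$, and then of least degree. It involves the $r$th derivative of one of the two functions. Its partial derivative in that variable does not vanish on the functions, by minimality.

Differentiating the relation therefore expresses each higher derivative of that function rationally in $s$, its derivatives up to order $r$, and the derivatives of the other function up to the same higher order. For $k\ge r$, all derivatives of order at most $k$ then lie in a field with $k+r+3$ generators. By (15),
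$$\operatorname{trdeg}_{\mathbb F}\ \mathbb F\big(\theta_\tau^{(i)},\theta_{\bar\tau}^{(i)}:0\le i<k\big)\le k+r+3 .\tag{18}$$

Fix $k=r+7$, and use even $n$. Let $d$ be a large integer. Let $Q$ range over the polynomials over $\mathbb F$ of degree at most $d$ in $2k+2$ variables, and put
$$\Psi=Q(X,\dots,\mathcal D^kX;\ Y,\dots,\mathcal D^kY).$$
These polynomials form a space of dimension at least $d^{2k+2}/(2k+2)!$.

By (16) and induction, each coefficient of $\mathcal D^jX$ or $\mathcal D^jY$ is a polynomial over $\mathbb F$ of degree at most $j$ in the quantities $t_\omega\theta_\omega^{(i)}$, $i<j$. So each coefficient of $\Psi$ lies in the $\mathbb F$-span of the products of a power $t^l$, $|l|\le kd$, with a monomial of degree at most $kd$ in the $\theta_\omega^{(i)}$, $i<k$.

In a finitely generated domain of transcendence degree $e$, the monomials of degree at most $kd$ span a space of dimension $O(d^e)$. By (18), the above span therefore has dimension $O(d^{k+r+4})$.

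Now require the coefficient of $p^aq^b$ in $\Psi$ to vanish whenever $a+b<d^2$. There are at most $d^4$ such pairs. This imposes $O(d^{k+r+8})=O(d^{2k+1})$ linear conditions over $\mathbb F$. For large $d$ there is a solution $Q\ne0$, and we may take its coefficients in $\mathcal E$.

By (17), $y_n=\mathrm{ev}_n\Psi$ is the value of $Q$ on the derivatives of $\xi_n$ and $\xi_{n-1}$. By Theorem 1, $y_n\neq0$ for large $n$. We estimate its valuation in two ways.

Since $\Psi$ has no terms of degree below $d^2$, eqn. (13) gives
$$v(y_n)\ge d^2(x_{n-1}-\rho)-C_Q\ge c_1d^2N_n-C_Q\tag{19}$$
for large $n$. Here $c_1>0$ is independent of $d$ and $n$, and $C_Q$ denotes constants independent of $n$.

On the other hand, the exponents occurring in $Z_n$ and $D_n$ are $O(N_n)$, and $\xi_n^{(j)}$ has denominator $Z_n^{j+2}$. Hence $(Z_nZ_{n-1})^{(k+2)d}\,y_n$ is a nonzero element of $\mathcal E$ whose exponents are at most $O(dN_n)+C_Q$ in modulus. Its valuation is one of these exponents. Therefore
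$$v(y_n)\le c_2\,dN_n+C_Q ,\tag{20}$$
with $c_2$ independent of $d$ and $n$.

Choose $d>c_2/c_1$ and let $n\to\infty$. Then (19) and (20) contradict each other, so the supposed relation does not exist.

The parameters excluded from the two lines are elementary:

- If $\epsilon=\bar\epsilon$, then $\psi$ is the logarithm of the larger eigenvalue of $P$.
- If one coupling vanishes, the chain breaks into pieces of bounded length. Then $\psi$ is a finite linear combination of logarithms of their partition functions.
- If $H=0$, then $\psi=\tau^{-1}\log(2\cosh K)+\tau^{-2}\log(2\cosh\bar K)$.

This completes the proof of our main result.

**Theorem 2.** *Let $\epsilon,\bar\epsilon$ be any real couplings.*

*(a) At any fixed $\beta>0$, the free energy is differentially algebraic in $H$ if and only if $\epsilon\bar\epsilon(\epsilon-\bar\epsilon)=0$.*

*(b) At any fixed $H$, the free energy is differentially algebraic in $\beta$ if and only if $H\epsilon\bar\epsilon(\epsilon-\bar\epsilon)=0$.*

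*In the remaining cases, $\psi$, the finite size amplitude $A$ and all their derivatives are algebraically independent over the rational functions of the variable concerned.*

**Conclusion**

The partition functions of the Fibonacci chain in a field are governed by the three generation relation (4), and no relation on two generations can replace it. The recurrence yields the free energy as the series (11). Apart from the elementary cases, the sum of this series satisfies no algebraic differential equation in the field or in the temperature. This holds for ferromagnetic, antiferromagnetic and mixed couplings, with no exceptional parameter values. Since an integral of a differentially algebraic function is differentially algebraic, the same conclusion holds for the magnetization and susceptibility in the field, and for the energy and specific heat in the temperature. The proof uses the self-similarity of the Fibonacci sequence, and general Sturmian chains are not treated here.
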